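\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{fact}[definition]{Fact}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\DPR}{DPR}
\DeclareMathOperator{\rad}{rad}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}


\begin{document}

\title[Modules over Pr\"ufer domains with infinite residue fields]
{A short proof of the decidability criterion for modules over B\'ezout
and Pr\"ufer domains with infinite residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gregory, L'Innocente, Puninski and Toffalori proved that an effectively
given B\'ezout domain with infinite residue fields has a decidable theory
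of modules exactly when its double prime radical relation is recursive.
We give a short proof, which covers Pr\"ufer domains at the same time.
From the model theory of modules it uses only the Baur--Monk theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the decision problem for the first order theory $T_R$
of modules over an effectively given B\'ezout, or more generally Pr\"ufer,
domain $R$ whose residue fields are all infinite.

Valuation domains with dense archimedean value group were treated in
\cite{PPT}, and arbitrary valuation domains $V$ by Gregory \cite{Gre15},
who showed that decidability is governed by the relation $a\in\rad(bV)$.
Certain B\'ezout domains, among them the ring of algebraic integers, were
handled in \cite{LPT} and \cite{LP}. The latter paper also has another
proof for valuation domains with infinite residue field. Gregory,
L'Innocente, Puninski and Toffalori then introduced the double prime
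radical relation $\DPR(R)$. They proved that, for B\'ezout domains as
above, $T_R$ is decidable if and only if $\DPR(R)$ is recursive
\cite[Thm.~6.5]{GLPT}, and gave a sufficient condition for Pr\"ufer domains
\cite[Thm.~7.1]{GLPT}. Building on their proof, Gregory
\cite[\S\,3]{Gre23} extended the equivalence to Pr\"ufer domains.

The argument of \cite{GLPT} decides inclusions between open sets of the
Ziegler spectrum. A series of effective reductions, based on
pp-uniseriality of indecomposable pure injective modules, identities of
Tuganbaev and elementary duality, puts these inclusions into a special
form. The spectrum is then partitioned according to pairs of prime ideals,
and each part is handled by the local theory of
\cite[4.21 and 4.23]{Gre15}.

We reprove the equivalence, directly for Pr\"ufer domains, without any of
these tools. There are two reasons why this is possible. First, $T_R$ is
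recursively enumerable, so it is enough to give every satisfiable sentence
a certificate that can be checked with $\DPR(R)$. The argument producing
the certificate need not be effective, and may take place in a single
module over a single localization. Secondly, in such a module pp-pairs
behave like rectangles, and if an open rectangle is cut in two then one of
the pieces is open. Finitely many cuts lead to a rectangle from which an
explicit model can be read off. Its two sides are the only elements that
have to be put into prime ideals, so one instance of $\DPR(R)$ checks the
certificate and no greatest common divisors are needed.

Several ingredients come from earlier work. The picture of pp-pairs as
rectangles is that of \cite{PPT}, see also \cite[\S\,2]{LPT}, and our
parameters are those of the sets $\mathcal W_{\lambda,h,g}$ of \cite{GLPT}.
Splitting rectangles instead of decomposing the module is in the spirit of
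the rectangle measures of \cite{CSGO}. Our models are subquotients of the
field of fractions, as in \cite{Zi} and \cite{Gre23}. The two cases of
Proposition \ref{find} reflect the open and half-open intervals of
\cite{Gre15}. The easy direction of the theorem uses the same sentence as
\cite[Prop.~6.4]{GLPT}.

In \S\,2 we make the standard reductions. Rectangles are studied in \S\,3,
the certificates in \S\,4, and the theorem is stated and proved in \S\,5.
General references are \cite{Pr} for the model theory of modules and
\cite{FS} for Pr\"ufer domains. Rings are commutative with $1$, and scalars
act on the right. For a module $M$ and a scalar $r$ we put
$M[r]=\{x\in M\mid xr=0\}$.

\section{Effectively given Pr\"ufer domains}

In a \emph{valuation domain} any two elements are comparable under
divisibility. Its ideals therefore form a chain, and the radical of a
proper ideal is prime. A domain $R$ is \emph{Pr\"ufer} if $R_\fm$ is a
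valuation domain for each maximal ideal $\fm$. This holds for
\emph{B\'ezout} domains, those whose finitely generated ideals are
principal. We view all localizations of $R$ inside its field of fractions.

The domain $R$ is \emph{effectively given} if it comes with a listing of
its elements for which equality and divisibility are decidable and sums
and products are computable. The theory $T_R$ of all $R$-modules is then
recursively axiomatized, hence recursively enumerable (r.e.). We call a
sentence \emph{satisfiable} if it holds in some $R$-module.

A \emph{pp-formula} $\phi(x)$ has the form $\exists\bar y\,(xB=\bar yA)$,
where $A$ is a matrix and $B$ a row over $R$. It defines a submodule
$\phi(M)$ of each module $M$, compatibly with direct sums.

\begin{fact}[Baur--Monk, see {\cite[Ch.~2]{Pr}}]\label{BM}
Modulo $T_R$, every sentence is equivalent to a Boolean combination of
sentences expressing $|\phi(M)/(\phi(M)\cap\psi(M))|\geq n$, where
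$\phi(x)$, $\psi(x)$ are pp-formulae and $n\geq 2$.
\end{fact}

We write $(\phi/\psi)$ for the sentence expressing
$\phi(M)\not\subseteq\psi(M)$. A \emph{basic sentence} is one of the form
\[
(\star)\qquad (\phi_0/\psi_0)\wedge\neg(\phi_1/\psi_1)\wedge\dots\wedge
\neg(\phi_m/\psi_m),\qquad m\geq 0 .
\]

\begin{lemma}\label{basic}
Let $R$ be effectively given with infinite residue fields. If the set of
satisfiable basic sentences is r.e., then $T_R$ is decidable.
\end{lemma}

\begin{proof}
A non-zero module has a subquotient $R/\fm$ with $\fm$ maximal, so it is
infinite. Hence the sentences in Fact \ref{BM} are equivalent to the
sentences $(\phi/\psi)$. Given any sentence, a search through $T_R$ thus
finds an equivalent disjunction of conjunctions of sentences $(\phi/\psi)$
and their negations. Such a conjunction is satisfiable if and only if each
of its unnegated terms is satisfiable together with all the negated ones:
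take the direct sum of the models, or the zero module if no term is
unnegated. So the set of all satisfiable sentences is r.e. Therefore both
$T_R$ and its complement are r.e.
\end{proof}

\begin{lemma}\label{local}
A satisfiable basic sentence holds in an $R_\fm$-module for some maximal
ideal $\fm$.
\end{lemma}

\begin{proof}
For a pp-formula $\phi$, the module $\phi(M)$ is a projection of the
kernel of a matrix acting on a power of $M$. Localization is exact, so
$\phi(M_\fm)=\phi(M)_\fm$. If $M$ satisfies $(\star)$, choose $\fm$ with
$\phi_0(M)_\fm\not\subseteq\psi_0(M)_\fm$. Then $M_\fm$ satisfies $(\star)$.
\end{proof}

\section{Rectangles}

\begin{definition}
A \emph{rectangle} is a triple $\tau=(\lambda,h,g)$ of scalars, of which
$h$ and $g$ are the \emph{sides}. It is \emph{closed} in a module $M$ if
\[
(M\lambda)[h]\subseteq M\lambda g,
\]
and \emph{open} in $M$ otherwise.
\end{definition}

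We also write $\tau$ for the sentence saying that $\tau$ is open, which
has the form $(\phi/\psi)$. If $\tau$ is open in some module, then
$\lambda\neq0$ and its sides are non-units. Note that $\neg(1,r,0)$ says
that $r$ acts injectively, and $\neg(1,0,r)$ that $r$ acts surjectively.

For the rest of this section we work over a valuation domain $V$. We write
$a\leq b$ if $a$ divides $b$, and $a<b$ if $b$ does not divide $a$. This
is a total preorder with greatest element $0$. The first lemma is the
well-known normal form for pp-pairs.

\begin{lemma}\label{normal}
In $V$-modules, each sentence $(\phi/\psi)$ is equivalent to a finite,
possibly empty, disjunction of rectangles.
\end{lemma}

\begin{proof}
Any matrix over $V$ can be diagonalized by invertible row and column
operations: take an entry dividing all the others, clear its row and
column, and repeat. Now $\phi(M)$ is the image, under a linear form, of the
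solution set of a homogeneous linear system. Diagonalizing this system,
and also the matrix $A$ in $\psi=\exists\bar y\,(xB=\bar yA)$, gives
\[
\phi(M)=\sum_i M[b_i]\,a_i,\qquad
\psi(M)=\bigcap_j\,\{x\in M\mid xd_j\in Mc_j\},
\]
for finitely many scalars, possibly zero, which do not depend on $M$. So
$\phi(M)\subseteq\psi(M)$ is a finite conjunction of conditions
$M[b]\lambda\subseteq Mc$. If $b\leq\lambda$ or $c\leq\lambda$, such a
condition always holds. Otherwise write $b=\lambda h$ and $c=\lambda g$.
Since $M[\lambda h]\lambda=(M\lambda)[h]$, the condition then says that
$(\lambda,h,g)$ is closed.
\end{proof}

Now fix a $V$-module $M$, to which ``open'' and ``closed'' refer. The
next lemma is the only property of $M$ that we shall use.

\begin{lemma}\label{split}
A factorization of a side splits a rectangle into two \emph{pieces}, as
follows.
\begin{enumerate}
\item $(\lambda,h,gg')$ is open if and only if $(\lambda,h,g)$ or
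$(\lambda g,h,g')$ is open.
\item $(\lambda,hh',g)$ is open if and only if $(\lambda,h,g)$ or
$(\lambda h,h',g)$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=M\lambda$. Part (1) says that the ends of the chain
$L[h]\supseteq(Lg)[h]\supseteq(Lgg')[h]$ differ if and only if one of the
two inclusions is proper.

For (2), suppose that $L[hh']\subseteq Lg$. Then $L[h]\subseteq Lg$ and
$(Lh)[h']=L[hh']\,h\subseteq Lhg$, so both pieces are closed. Conversely,
let both pieces be closed and let $x\in L[hh']$. Then $xh=ygh$ for some
$y\in L$. Hence $x-yg\in L[h]\subseteq Lg$, and $x\in Lg$.
\end{proof}

If $v$ is the valuation, one may picture $(\lambda,h,g)$ with sides of
lengths $v(h)$ and $v(g)$, its lower left corner anywhere on the line
$x+y=v(\lambda)$, and so its upper right corner on the line
$x+y=v(\lambda hg)$. This suggests defining
\[
(\lambda,h,g)\preceq(\mu,k,l)\quad\text{if}\quad
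h\leq k,\quad g\leq l,\quad \mu\leq\lambda,\quad \lambda hg\leq\mu kl .
\]
The relation $\preceq$ is reflexive and transitive, and $\tau'\preceq\tau$
for each piece $\tau'$ of $\tau$.

\begin{lemma}\label{order}
Let $\tau=(\lambda,h,g)$ be open.
\begin{enumerate}
\item If $\tau\preceq\sigma$, then $\sigma$ is open.
\item If $k\in\rad(hV)$ and $l\in\rad(gV)$, then there is an open
$(\lambda',h',g')\preceq\tau$ with $h'\leq k$ and $g'\leq l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma=(\mu,k,l)$ and $\lambda=\mu t$. We factor $t=t_1t_2$ so
that $t_1h\leq k$ and $t_2g\leq l$. If $th\leq k$, take $t_2=1$. Otherwise
$h\leq k<th$, so $0\neq k=t_1h$ with $t=t_1t_2$, and cancelling $\mu k$ in
$\lambda hg\leq\mu kl$ gives $t_2g\leq l$. Now each term of the sequence
\[
(\mu t_2t_1,h,g),\quad(\mu t_2,t_1h,g),\quad(\mu,t_1h,t_2g),\quad
(\mu,k,t_2g),\quad(\mu,k,l)
\]
is a piece of the next, so all are open.

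(2) Let $h\leq k^n$ with $n\geq1$. If $h\not\leq k$, then $h=kh''$ with
$h''\leq k^{n-1}$, and one of the pieces $(\lambda,k,g)$,
$(\lambda k,h'',g)$ is open. By induction on $n$ we reach an open rectangle
whose first side divides $k$. Then treat the second side in the same way.
\end{proof}

Say that $\nu\in V$ \emph{cuts} $(\lambda,h,g)$ if
$\lambda<\nu<\lambda hg$. This forces $\nu\neq0$. If $\nu$ does not cut
$\tau$, then it cuts no $\tau'\preceq\tau$.

\begin{lemma}\label{square}
Suppose that $\tau$ is open and that $\nu$ cuts every open
$\tau'\preceq\tau$. Then there is an open $(\lambda',s,s)\preceq\tau$ with
$\lambda's=\nu$.
\end{lemma}

\begin{proof}
Whenever we split an open rectangle below $\tau$ and one piece is not cut
by $\nu$, the other piece is open. Let $\tau=(\lambda,h,g)$ and
$\nu=\lambda u$. If $h=uh'$, then the piece $(\nu,h',g)$ is not cut, so we
may replace $\tau$ by $(\lambda,u,g)$. Thus we may assume $h\leq u$, and
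likewise $g\leq u$. In particular $h,g\neq0$.

As $\nu$ still cuts $\tau$, we have $hg=us$ for some $s$. Write
$u=h_1g=hg_1$, so that $h=h_1s$ and $g=g_1s$. The piece $(\lambda,h_1,g)$
is not cut, since $\lambda h_1g=\nu$. So $(\lambda h_1,s,g)$ is open. Its
piece $(\lambda h_1,s,g_1)$ is not cut, since $\lambda h_1sg_1=\nu$. So
$(\lambda h_1g_1,s,s)$ is open, and it is the required rectangle.
\end{proof}

\section{Separating}

Let $R$ be a Pr\"ufer domain. For a rectangle $\tau=(\lambda,h,g)$ over
$R$ put
\[
(\tau^-,\tau^+)=
\begin{cases}
(\lambda h,\ \lambda h) & \text{if } h=g\neq0,\\
(\lambda,\ \lambda hg) & \text{otherwise.}
\end{cases}
\]

\begin{definition}\label{sep}
A pair $(\fp,\fq)$ of prime ideals of $R$ \emph{separates}
$\tau=(\lambda,h,g)$ from the rectangles $\sigma_1,\dots,\sigma_n$ if
$\fp+\fq\neq R$, $\lambda\neq0$, $h\in\fp$, $g\in\fq$, and each
$\sigma_i=(\mu,k,l)$ satisfies at least one of
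\[
{\rm(S1)}\ \ k\notin\fp,\qquad
{\rm(S2)}\ \ l\notin\fq,\qquad
{\rm(S3)}\ \ \mu\in\tau^+R_\fp,\qquad
{\rm(S4)}\ \ \tau^-\in\mu klR_\fq .
\]
If such a pair exists, we call the sentence
$\tau\wedge\neg\sigma_1\wedge\dots\wedge\neg\sigma_n$ \emph{separated}.
\end{definition}

Separated sentences will be our certificates. We first construct their
models.

\begin{prop}\label{model}
Every separated sentence is satisfiable.
\end{prop}

\begin{proof}
Keep the notation of Definition \ref{sep}. Choose a maximal ideal
$\fm\supseteq\fp+\fq$ and put $V=R_\fm\subseteq R_\fp\cap R_\fq$. The ideals
$\fp=\fp V\cap R$ and $\fq=\fq V\cap R$ are comparable. If $h=g$, replace
both by the smaller one; the pair still separates.

No $t\in R\setminus\fp$ is divisible by $h$ in $V$, so $h/t\in\fm V$ for
all such $t$. Thus $hR_\fp\subseteq\fm V$, and similarly
$gR_\fq\subseteq\fm V$. Put
\[
I=R_\fq,\qquad J=\lambda hR_\fp,\qquad N=(I+J)/J .
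\]
Then $\tau^+I\subseteq J\subseteq\tau^-I$. Indeed, these are equalities if
$h=g\neq0$, and in the other case
$\lambda hgI\subseteq\lambda hV\subseteq J\subseteq\lambda V
\subseteq\lambda I$.

The element $\lambda+J$ lies in $(N\lambda)[h]$. If it were in
$N\lambda g$, then cancelling $\lambda$ would give
$1\in gR_\fq+hR_\fp\subseteq\fm V$. So $\tau$ is open in $N$.

Now let $\sigma_i=(\mu,k,l)$. Under (S1) we have $k^{-1}J=J$, so $N[k]=0$.
Under (S2) we have $lI=I$, so $Nl=N$. Under (S3) we have
$\mu I\subseteq JR_\fp=J$, so $N\mu=0$. Under (S4) we have
$J\subseteq\mu klI$, and $k\neq0$ because $\tau^-\neq0$; so every
$y\in\mu I$ with $yk\in J$ lies in $\mu lI$. In each case
$(N\mu)[k]\subseteq N\mu l$, that is, $\sigma_i$ is closed in $N$.
\end{proof}

In the opposite direction, over a valuation domain an open rectangle can
be shrunk until it is separated from finitely many given closed ones.

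\begin{prop}\label{find}
Let $M$ be a module over a valuation domain $V$, in which $\tau_0$ is open
and $\sigma_1,\dots,\sigma_n$ are closed. Then there is an open
$\tau=(\lambda,h,g)\preceq\tau_0$ which the prime ideals $\fp=\rad(hV)$ and
$\fq=\rad(gV)$ separate from $\sigma_1,\dots,\sigma_n$.
\end{prop}

\begin{proof}
For an open $\tau$ we have $\lambda\neq0$, and $\fp$, $\fq$ are prime
ideals of the local ring $V$, so only (S1)--(S4) are in question. In each
of two cases we choose $\tau$, suppose that some $\sigma_i=(\mu,k,l)$ fails
all four conditions, and find an open $\tau'\preceq\sigma_i$. This
contradicts Lemma \ref{order}(1).

\smallskip
\textbf{Case 1}: there are an open $\tau_1\preceq\tau_0$ and an element
$\nu$ which cuts every open rectangle $\preceq\tau_1$.

By Lemma \ref{square}, choose an open $\tau=(\lambda,s,s)\preceq\tau_1$ with
$\lambda s=\nu\neq0$. Then $\fp=\fq$ and $\tau^-=\tau^+=\nu$. The failure of
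(S1)--(S4) gives
\[
\nu=\mu u,\qquad \mu kl=\nu w,\qquad\text{with } k,l,u,w\in\fp .
\]
Let $e$ be one of $k,l,u,w$ dividing the other three. By Lemma
\ref{order}(2) there is an open rectangle $\preceq\tau$ whose sides divide
$e$. Applying Lemma \ref{square} to it gives an open
$\tau'=(\lambda',s',s')$ with $s'\leq e$ and $\lambda's'=\nu$. From
$\lambda's'=\mu u$ and $s'\leq u$ we get $\mu\leq\lambda'$. Also
$\lambda's's'=\nu s'\leq\nu w=\mu kl$, and $s'\leq k,l$. So
$\tau'\preceq\sigma_i$.

\smallskip
\textbf{Case 2}: for every $\nu$, each open rectangle $\preceq\tau_0$ has
below it an open rectangle not cut by $\nu$.

Using this $2n$ times, choose an open $\tau=(\lambda,h,g)\preceq\tau_0$ such
that, for each $\sigma_i=(\mu,k,l)$, neither $\mu$ nor $\mu kl$ cuts
$\tau$. Since $\tau^+\leq\lambda hg$, the failure of (S3) gives
$\mu<\lambda hg$, and hence $\mu\leq\lambda$. Since $\lambda\leq\tau^-$, the
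failure of (S4) gives $\lambda<\mu kl$, and hence $\lambda hg\leq\mu kl$.
Finally $k\in\fp$ and $l\in\fq$, so Lemma \ref{order}(2) gives an open
$\tau'=(\lambda',h',g')\preceq\tau$ with $h'\leq k$ and $g'\leq l$. Then
$\tau'\preceq\sigma_i$.
\end{proof}

\section{The main theorem}

The \emph{double prime radical relation} $\DPR(R)\subseteq R^4$ of
\cite{GLPT} is most easily described by its complement:
$(a,b,c,d)\notin\DPR(R)$ if and only if there are prime ideals $\fp,\fq$ of
$R$ such that
\[
\fp+\fq\neq R,\qquad a\notin\fp,\quad b\in\fp,\qquad c\notin\fq,\quad d\in\fq .
\]

\begin{theorem}\label{main}
Let $R$ be an effectively given Pr\"ufer domain, for instance a B\'ezout
domain, such that $R/\fm$ is infinite for every maximal ideal $\fm$. Then
$T_R$ is decidable if and only if $\DPR(R)$ is recursive.
\end{theorem}

The relation is linked to our certificates by the following lemma.

\begin{lemma}\label{enum}
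Let $R$ be an effectively given Pr\"ufer domain. If $\DPR(R)$ is recursive,
then the set of separated sentences is r.e.
\end{lemma}

\begin{proof}
Let $\tau=(\lambda,h,g)$ with $\lambda\neq0$. We claim that
$\tau\wedge\bigwedge_i\neg\sigma_i$ is separated if and only if there are
$a,c\in R$ with $(a,h,c,g)\notin\DPR(R)$ such that each
$\sigma_i=(\mu,k,l)$ satisfies one of
\[
a\in kR,\qquad c\in lR,\qquad \mu a\in\tau^+R,\qquad \tau^-c\in\mu klR .
\]
When $a\notin\fp$ and $c\notin\fq$, these four conditions imply (S1)--(S4)
respectively. Conversely, each of (S1)--(S4) implies the corresponding
condition for some $a\notin\fp$ or some $c\notin\fq$. Taking products gives
one $a\notin\fp$ and one $c\notin\fq$ that serve for all $i$. This proves
the claim, and we can search for $a$ and $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\DPR(R)$ is recursive. By Lemmas \ref{basic} and \ref{enum},
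and because $T_R$ is r.e., it suffices to prove the following.

\smallskip
\textbf{Claim}: a basic sentence $\chi$ is satisfiable if and only if
$(\theta\to\chi)\in T_R$ for some separated sentence $\theta$.

\smallskip
If $\theta$ exists, then $\chi$ is satisfiable by Proposition \ref{model}.
Conversely, let $\chi$, written as in $(\star)$, be satisfiable. By Lemma
\ref{local} it holds in a module $M$ over some $V=R_\fm$. Use Lemma
\ref{normal} to write each $(\phi_j/\psi_j)$ as a disjunction of rectangles
over $V$. Let $\tau_0$ be a disjunct for $j=0$ which is open in $M$. Let
$\sigma_1,\dots,\sigma_n$ be all the disjuncts for $j\geq1$; these are
closed in $M$. Take $\tau\preceq\tau_0$ as in Proposition \ref{find}. By
Lemma \ref{order}(1), the implication
\[
(\dagger)\qquad \tau\wedge\neg\sigma_1\wedge\dots\wedge\neg\sigma_n\to\chi
\]
holds in every $V$-module.

Multiply all entries of $\tau,\sigma_1,\dots,\sigma_n$ by a common
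denominator in $R\setminus\fm$. This is a unit of $V$, so neither
$(\dagger)$ nor separation is affected, and the rectangles are now over
$R$. Let $\fp,\fq\subseteq\fm$ be the intersections with $R$ of the two
separating primes of $V$. The localizations of $V$ at those primes are
$R_\fp$ and $R_\fq$, so $(\fp,\fq)$ separates $\tau$ from the $\sigma_i$
over $R$.

The $V$-modules are the $R$-modules which satisfy $\neg(1,r,0)$ and
$\neg(1,0,r)$ for all $r\in R\setminus\fm$. By compactness, $(\dagger)$
follows from $T_R$ and finitely many of these sentences. Let $\theta$ be
their conjunction with the left side of $(\dagger)$, so that
$(\theta\to\chi)\in T_R$. The added rectangles satisfy (S1) or (S2), so
$\theta$ is separated. The claim is proved.

\smallskip
For the other direction it suffices to show that $(a,b,c,d)\notin\DPR(R)$
if and only if the basic sentence
\[
(1,b,d)\wedge\neg(1,a,0)\wedge\neg(1,0,c)
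\]
is satisfiable. If $(a,b,c,d)\notin\DPR(R)$, then this sentence is
separated, by (S1) and (S2), and hence satisfiable. Conversely, if it is
satisfiable then it holds in a module $M$ over some $V=R_\fm$, so that
$M[b]\not\subseteq Md$, $M[a]=0$ and $Mc=M$. As $a$ acts injectively and $b$
does not, no power of $a$ lies in $bV$. As $c$ acts surjectively and $d$
does not, no power of $c$ lies in $dV$. So $V$ has a prime ideal containing
$b$ but not $a$, and one containing $d$ but not $c$. Their intersections
with $R$ lie in $\fm$ and show that $(a,b,c,d)\notin\DPR(R)$.
\end{proof}

\begin{remark}
For B\'ezout domains Theorem \ref{main} is \cite[Thm.~6.5]{GLPT}. It also
contains \cite[Thm.~7.1]{GLPT}, whose hypothesis is that a sequence of
relations $\DPR_n(R)$, beginning with $\DPR(R)$, is uniformly recursive.
The residue fields entered only in Lemma \ref{basic}. So over any
effectively given Pr\"ufer domain the proof shows that satisfiability of
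basic sentences is decidable if and only if $\DPR(R)$ is recursive. This
is the criterion of \cite[\S\,3]{Gre23} for deciding inclusions of Ziegler
open sets.
\end{remark}

\end{document}
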